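\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ul}{\underline\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\alph{enumi})}
\allowdisplaybreaks

\title{Optimal rank detection for time-varying covariance matrices\\ of arbitrary smoothness}
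\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional Brownian martingale with spot covariance matrix $\Sigma(t)$ is observed at the times $i/n$. We determine the minimax rate for detecting an $(r+1)$st eigenvalue against the hypothesis $\rank\Sigma(t)\le r$, for all $1\le r<d$ and every H\"older regularity $\beta>0$. Earlier results stop at $\beta=1$.

Against smooth alternatives the rate is $n^{-\min(2\beta,\beta+1,5/2)}$ under a spectral gap. Without a gap it is $n^{-\min(\beta,\,5\beta/(2\beta+1-1/k))}$ with $k=\lceil r/2\rceil$, so that it depends on the rank. Against alternatives without smoothness the rates saturate at $n^{-2}$. They are then attained by the local eigenvalue test of Rei\ss{} and Winkelmann, which we show to work with only $r+1$ increments per block. Upper and lower bounds match without logarithmic factors.
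\end{abstract}

\section{Introduction}

Consider the martingale $X(t)=\int_0^t\sigma(s)\,dB(s)$, $t\in[0,1]$, in $\R^d$, where $B$ is a Brownian motion and the spot covariance matrix $\Sigma=\sigma\sigma^\top$ is deterministic. Observing $X(i/n)$, $i=0,\ldots,n$, amounts to observing the independent vectors
\begin{equation}\label{EqModel}
Y_i=\sqrt n\big(X(\tfrac in)-X(\tfrac{i-1}n)\big)\sim N(0,A_i),\qquad A_i=n\int_{(i-1)/n}^{i/n}\Sigma(t)\,dt .
\end{equation}
We wish to test whether $\rank\Sigma(t)\le r$ for all $t$, and we ask how large $\lambda_{r+1}(\Sigma(t))$ must be for a test to notice it. The difficulty is that $A_i$ may have rank larger than $r$ when the eigenspaces of $\Sigma$ move.

\citet{RW23} introduced this signal detection problem and solved it for regularity $\beta\in(0,1)$. Their test averages the $(r+1)$st eigenvalues of local realised covariance matrices. It attains the optimal rate $n^{-\beta}$, which improves to $\ul^{-1}n^{-2\beta}$ under a spectral gap $\lambda_r(\Sigma(t))\ge\ul$. The theory has since been extended to noisy observations by \citet{RW26} and to processes with drift by \citet{Steck26}, in both cases for $\beta\le1$.

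We solve the problem for all $\beta>0$, both without a gap and with a fixed gap. With $k=\lceil r/2\rceil$, the optimal rate is $n^{-\gamma}$ for the following exponents $\gamma$.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
 & arbitrary alternatives & $\beta$-smooth alternatives\\ \hline
spectral gap & $\min(2\beta,\,2)$ & $\min\big(2\beta,\ \beta+1,\ \tfrac52\big)$\\
no spectral gap & $\min(\beta,\,2)$ & $\min\Big(\beta,\ \dfrac{5\beta}{2\beta+1-1/k}\Big)$
\end{tabular}
\end{center}
Thus neither of the known rates persists for large $\beta$, and smoothness of the alternative, which is irrelevant for $\beta<1$, starts to matter.

The new exponents have the following origin. An eigenvector rotating at unit speed adds a variance of order $n^{-2}$ to each $Y_i$, in the direction of its motion. For smooth $\Sigma$ this variance can be subtracted, but it still acts as observation noise. Estimating it with relative precision $n^{-1/2}$ gives $n^{-5/2}$. A small oscillation at the sampling frequency interacts with the rotation and leaves an unidentifiable term $n^{-\beta-1}$. Finally, without a gap, $k$ large eigenvalues can hide a $k\times k$ block of small ones under their noise, as long as $2k\le r+1$. Singularity of this block can only be read from moments of order $k$.

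For smooth alternatives our tests replace eigenvalues by mixed discriminants of independent covariance estimators, whose expectations can be computed exactly. Without a gap, these are evaluated in a moving coordinate frame chosen from a pilot sample. The corresponding lower bound uses a random rotation of two spectra with equal power sums. We also give a short, non-asymptotic power bound for the eigenvalue test with $r+1$ increments per block. \citet[Theorem 3.5 and Remark 3.6]{RW23} need a number of increments that grows exponentially in $d$ and leave this case open. (Numbers refer to the arXiv version.)

Determinants of increments were used for rank inference by \citet{JLT08} and \citet{JP13}, who do not study detection rates. Second-order bias for integrated functionals is classical, see \citet{BR88}. The pairing of unbiased polynomial estimators with moment matching priors goes back to \citet{LNS99}. Group-invariant moments govern multi-reference alignment at low signal-to-noise ratio \citep{BRW17}, of which \citet{ABBE25} study a Markovian version. Our power bound for minimal blocks uses the distance argument of \citet{RV08}.

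Section~\ref{SecSetting} fixes the hypotheses and presents the basic examples. Section~\ref{SecResults} contains the main theorem and the tests. The two longer proofs are given in the appendix.

\section{Setting, examples and first results}\label{SecSetting}

Fix $1\le r<d$, $\beta>0$ and $0<\ul<L$, and put
\[ k=\lceil r/2\rceil,\qquad p=\lceil\beta\rceil-1,\qquad \beta_1=\min(\beta,1),\qquad\beta_2=\min(\beta,2).\]
The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ involve constants depending only on these parameters, unless stated otherwise. Symmetric matrices are compared in the positive semi-definite order, $\norm{\cdot}$ is the spectral norm, and $\lambda_1\ge\dots\ge\lambda_d$ are the eigenvalues. The map $\tr_{>r}=\sum_{j>r}\lambda_j$ is concave and superadditive by Ky Fan's principle. On positive semi-definite matrices $\lambda_{r+1}\le\tr_{>r}\le d\lambda_{r+1}$. We write $\bar g_J$ for the mean of a function $g$ over an interval $J$.

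Let $C^\beta(L)$ consist of the positive semi-definite functions $\Sigma$ on $[0,1]$ with $\norm{\Sigma^{(j)}(t)}\le L$ for $0\le j\le p$ and $\norm{\Sigma^{(p)}(t)-\Sigma^{(p)}(s)}\le L|t-s|^{\beta-p}$.

\begin{definition}
The null hypotheses are
\[\cH_0=\{\Sigma\in C^\beta(L): \rank\Sigma(t)\le r\text{ for all }t\},\qquad
\cH_0^{gap}=\{\Sigma\in\cH_0:\lambda_r(\Sigma(t))\ge\ul\text{ for all }t\}.\]
For $\hbar\in(0,1]$, the alternative $\cH_1(\hbar,v)$ of \citet{RW23} consists of all continuous $\Sigma$ with $|I|\min_{t\in I}\lambda_{r+1}(\Sigma(t))\ge v$ for some interval $I$ of length $|I|\ge\hbar$. The smooth alternatives are
\[\cH_1^\beta(\hbar,v)=\cH_1(\hbar,v)\cap C^\beta(L),\qquad
\cH_1^{int}(v)=\Big\{\Sigma\in C^\beta(L):\int_0^1\lambda_{r+1}(\Sigma(t))\,dt\ge v\Big\}.\]
Given a null hypothesis and a family of alternatives indexed by $v$, let $\mathcal R_n(v)$ be the infimum over all tests of the sum of the two maximal error probabilities. We call $v_n$ the optimal detection rate if
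\[\lim_{R\to\infty}\limsup_{n\to\infty}\mathcal R_n(Rv_n)=0,\qquad\lim_{c\to0}\liminf_{n\to\infty}\mathcal R_n(cv_n)=1.\]
\end{definition}

No alternative requires a spectral gap, and $\cH_1^\beta(1,v)\subseteq\cH_1^\beta(\hbar,v)\subseteq\cH_1^{int}(v)$.

In the examples a $2j\times2j$ matrix function $\Gamma$ with $2j\le r+1$ is embedded as
\[\Sigma=\ul\,(\Gamma\oplus I_{r+1-2j}\oplus0_{d-r-1}).\]
The constant $c_0>0$ is fixed and small enough that the functions claimed to be in $C^\beta(L)$ belong to it.

\begin{example}\label{ExAlias}
We add a linear trend to the oscillation in Example 2.2 of \citet{RW23}. Let
\[\Gamma_{a,v}(t)=\begin{pmatrix}1&\theta(t)\\ \theta(t)&\theta(t)^2+v\end{pmatrix},\qquad\theta(t)=c_0t-a\sin(2\pi nt).\]
On each sampling interval, $\theta$ has the same mean as $c_0t$, while the mean of $\theta^2$ exceeds that of $c_0^2t^2$ by $c_0a/(\pi n)+a^2/2$. Hence the law of the data depends on $(a,v)$ only through
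\[v+\frac{c_0a}{\pi n}+\frac{a^2}2 .\]
For small $a$ and $v$ we have $\lambda_{r+1}(\Sigma(t))\asymp v$ and $\lambda_r(\Sigma(t))\ge\ul$. We obtain three pairs with identical laws.

(i) The element of $\cH_0^{gap}$ with $(a,v)=(c_0n^{-\beta},0)$ has the same law as a smooth alternative with $a=0$ and $v\asymp n^{-\beta-1}+n^{-2\beta}$.

(ii) The element of $\cH_0^{gap}$ with $(a,v)=(0,0)$ has the same law as the alternative with $a=-c_0/(\pi n)$ and $v=c_0^2/(2\pi^2n^2)$. This alternative is not subject to a smoothness bound.

(iii) Take instead $\Gamma=c_0n^{-\beta}xx^\top$ with $x(t)=(\cos\pi nt,\sin\pi nt)^\top$. This element of $\cH_0$ has the same law as the constant alternative $\Gamma=c_0n^{-\beta}I_2/2$.
\end{example}

\begin{example}\label{ExNoise}
For a $j\times j$ function $0\le S(t)\le I_j$ consider
\[\Gamma(t)=\begin{pmatrix}I_j&c_0tI_j\\ c_0tI_j&c_0^2t^2I_j+S(t)\end{pmatrix}.\]
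Then $\rank\Sigma(t)=r+1-j+\rank S(t)$ and $\lambda_{r+1}(\Sigma(t))\gtrsim\lambda_j(S(t))$. Let $Y_i',Y_i''$ be the first two groups of $j$ coordinates of $Y_i$, and let $t_i$ and $\bar S_i$ be the midpoint of, and the mean of $S$ over, the $i$th sampling interval. The vector $Y_i''-c_0t_iY_i'$ is independent of $Y_i'$ and has covariance $\ul(c_0^2(12n^2)^{-1}I_j+\bar S_i)$. Inference on $S$ is therefore equivalent to inference from independent vectors
\begin{equation}\label{EqNoise}
y_i\sim N(0,I_j+B_i),\qquad B_i=12c_0^{-2}n^2\bar S_i .
\end{equation}
For $j=1$ the choice $S=0$ lies in $\cH_0^{gap}$. Its Kullback--Leibler divergence from the smooth alternative $S=v$ is $O(n^5v^2)$.
\end{example}

Let $e_j(B)$ be the $j$th elementary symmetric polynomial in the eigenvalues of $B$, with $e_0=1$. This is a homogeneous polynomial of degree $j$ in the entries of $B$. Let $D_j$ be the symmetric $j$-linear form with $D_j(B,\ldots,B)=e_j(B)$, which is a sum of mixed discriminants. We need the following standard facts.

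\begin{lemma}\label{LemMixed}
Let $B\ge0$ and $1\le j\le d$.
\begin{enumerate}
\item On positive semi-definite matrices $D_j$ is non-negative and increasing in each argument. If $\pm B_i\le c_iB$ for $i\le j$, then $|D_j(B_1,\ldots,B_j)|\le c_1\cdots c_j\,e_j(B)$.
\item At $B$ we have $\lambda_1\cdots\lambda_j\le e_j\le2^d\lambda_1\cdots\lambda_j$ and $j^{-1}\lambda_je_{j-1}\le e_j\le d\lambda_je_{j-1}$.
\item For $\Sigma\in C^\beta(L)$, $f=e_{r+1}(\Sigma)$ and any interval $J$, we have $e_{r+1}(\bar\Sigma_J)\le\bar f_J+C|J|^{2\beta_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For vectors $x_1,\ldots,x_j$, the number $j!\,D_j(x_1x_1^\top,\ldots,x_jx_j^\top)$ is their Gram determinant. This gives positivity and monotonicity. For the bound in (a), expand in $B_i=\frac12(c_iB+B_i)-\frac12(c_iB-B_i)$ and drop the signs.

For (b), note that every set of $j-1$ indices misses an index $\le j$, and every set of $j$ indices contains an index $\ge j$. For (c), expand $e_{r+1}(\Sigma(t))$ around $\bar\Sigma_J$. The linear term has mean zero over $J$.
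\end{proof}

\section{General results}\label{SecResults}

\begin{theorem}\label{ThmMain}
Let $1\le r<d$, $\beta>0$, $0<\ul<L$, $\hbar\in(0,1]$ and $k=\lceil r/2\rceil$.
\begin{enumerate}
\item The optimal detection rate for $\cH_0^{gap}$, against $\cH_1^\beta(\hbar,\cdot)$ as well as against $\cH_1^{int}(\cdot)$, is
\[v_n=n^{-\min(2\beta,\ \beta+1,\ 5/2)}.\]
\item The optimal detection rate for $\cH_0$ against $\cH_1^\beta(\hbar,\cdot)$ is
\[v_n=\begin{cases}n^{-\beta},&\beta\le2+\frac1{2k},\\[2pt] n^{-5\beta/(2\beta+1-1/k)},&\beta>2+\frac1{2k}.\end{cases}\]
\item Against $\cH_1(\hbar,\cdot)$ the optimal detection rates are $n^{-\min(2\beta,2)}$ for $\cH_0^{gap}$ and $n^{-\min(\beta,2)}$ for $\cH_0$. They are attained by the statistic \eqref{EqT} with any fixed $m\ge r+1$. This remains true for $\hbar=\hbar_n$ with $n\hbar_n\to\infty$.
\end{enumerate}
\end{theorem}

Each part has its own test statistic. We introduce them in order of complexity. Whenever the sample is cut into blocks, an incomplete last block is discarded.

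\subsection{Test statistics and behaviour under the null hypothesis}

\paragraph{Local eigenvalues.}
For blocks $J$ of $m$ increments and length $h=m/n$, the statistic of \citet{RW23} is
\begin{equation}\label{EqT}
T_n=h\sum_J\lambda_{r+1}(\hat\Sigma_J),\qquad\hat\Sigma_J=\frac1m\sum_{i\in J}Y_iY_i^\top .
\end{equation}

\begin{lemma}\label{LemT}
For fixed $m$ and large $n$, we have $\E T_n\lesssim h^{\beta_2}$ on $\cH_0$ and $\E T_n\lesssim h^{2\beta_1}$ on $\cH_0^{gap}$.
\end{lemma}

\begin{proof}
Concavity of $\tr_{>r}$ gives $\E\lambda_{r+1}(\hat\Sigma_J)\le d\lambda_{r+1}(\bar\Sigma_J)$. The matrix $\bar\Sigma_J$ is within $O(h^{\beta_2})$ of the value of $\Sigma$ at the midpoint of $J$, which proves the first bound. Under a gap, $\lambda_r(\bar\Sigma_J)\ge\ul/2$ for large $n$, and Lemma~\ref{LemMixed}(b),(c) gives the second.
\end{proof}

\paragraph{An integrated determinant.}
Put $f=e_{r+1}(\Sigma)$ and $F=\int_0^1f$, so that $F=0$ under the null hypothesis. Use blocks $J$ of $2(r+1)$ increments. For $s=1,\ldots,r+1$, pair the $s$th increment of $J$ with the $s$th from the end. Let $\hat\Sigma_{J,s}(t)$ be the affine function of $t$ that equals $Y_iY_i^\top$ at the midpoint of the $i$th sampling interval, for both members $i$ of the pair. Define
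\[\hat F_n=\sum_J\int_JD_{r+1}\big(\hat\Sigma_{J,1}(t),\ldots,\hat\Sigma_{J,r+1}(t)\big)\,dt .\]

\begin{proposition}\label{PropF}
Let $v_n$ be the rate in Theorem~\ref{ThmMain}(a). For all $\Sigma\in C^\beta(L)$,
\[\E(\hat F_n-F)^2\lesssim v_n^2+(\tau+\tau^2)F^2,\qquad\tau=n^{-1}F^{-1/(1+\beta_2)},\]
where the last term is read as zero if $F=0$.
\end{proposition}

\begin{proof}
Let $h=2(r+1)/n$ and $E_s=\E\hat\Sigma_{J,s}-\Sigma$. The interpolation is exact for affine $\Sigma$ and has bounded weights, so $\norm{E_s}\lesssim h^{\beta_2}$ on $J$. Each pair is symmetric about the midpoint $t_J$ of $J$, and the pairs exhaust $J$. Hence $\sum_s\int_JE_s=0$. By independence and multilinearity, the term of $\hat F_n$ belonging to $J$ has expectation
\[\int_Jf+\int_JD_{r+1}\Big(\Sigma(t),\ldots,\Sigma(t),\sum_sE_s(t)\Big)\,dt+O(h^{1+2\beta_2}).\]
The second integral vanishes if $\Sigma(t)$ is replaced by $\Sigma(t_J)$, so it is $O(h^{1+\beta_1+\beta_2})$. Including the discarded block, the bias is $O(h^{\beta_1+\beta_2}+h\norm f_\infty)$.

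Write $Y_i=A_i^{1/2}\xi_i$ with standard normal $\xi_i$. Then $Y_iY_i^\top\le\norm{\xi_i}^2A_i\lesssim\norm{\xi_i}^2\bar\Sigma_J$. By Lemma~\ref{LemMixed}(a),(c), the term belonging to $J$ has $L^2$-norm $\lesssim h(\bar f_J+h^{2\beta_1})$. The blocks are independent, so the variance of $\hat F_n$ is $\lesssim hF\norm f_\infty+h^{1+4\beta_1}$.

On an interval of length $w\le1$, the function $f\ge0$ is within $O(w^{\beta_2})$ of an affine function. Therefore $\norm f_\infty\lesssim F/w+w^{\beta_2}$, and optimising gives $h\norm f_\infty\lesssim\tau F$. Finally $h^{\beta_1+\beta_2}+h^{1/2+2\beta_1}\lesssim v_n$.
\end{proof}

\paragraph{Determinants in a moving frame.}
Without a gap the determinant has to be normalised locally, and the covariance estimators have to be smoothed along the moving eigenspaces. Put
\[\ell_n=\max\big(n^{-1},\,n^{-5/(2\beta+1-1/k)}\big).\]
The rate in Theorem~\ref{ThmMain}(b) is $\ell_n^\beta$, and $\ell_n^\beta\ge n^{-5/2}$. The constants $m_0,K_0,C_1$ below depend only on $d,r,\beta,L$ and are fixed in the appendix.

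A \emph{cell} consists of $p+1$ consecutive sampling intervals and has length $\delta=(p+1)/n$. We label it by its midpoint $t$, denote its observations by $Y_{t,0},\ldots,Y_{t,p}$, and set
\[\hat M_t=\frac1{p+1}\sum_{j=0}^pY_{t,j}Y_{t,j}^\top,\qquad\hat C_t=\sum_{j=0}^pa_jY_{t,j}Y_{t,j}^\top .\]
The fixed weights $a_j$ are such that $\E\hat C_t=\Sigma(t)$ whenever $\Sigma$ is a polynomial of degree at most $p$. They exist because such a polynomial is determined by its means over $p+1$ disjoint intervals.

A \emph{window} $J$ consists of $(r+2)m$ consecutive cells, where now $m=m_0\lceil n\ell_n\rceil$. Its length is $\ell\asymp\ell_n$. Assign its cells cyclically to subsamples $J_0,\ldots,J_{r+1}$ of $m$ cells each. Let $J'$ be the interval between the first and the last cell midpoint. Let $\mathcal U_J$ be a set of $2d^2p+1$ equispaced points in the middle third of $J'$, placed in the same way for all windows and all $n$.

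Fix $u\in\mathcal U_J$. A \emph{frame} is a $d\times d$ matrix polynomial $\Phi$ of degree at most $dp$ with $\Phi(u)=I_d$ and $\sup_{J'}\norm\Phi\le K_0$. For each $s$ choose weights $w_t$, $t\in J_s$, with
\begin{equation}\label{EqWeights}
|w_t|\lesssim m^{-1},\qquad\sum_{t\in J_s}w_tg(t)=g(u)\quad\text{for all polynomials $g$ of degree}\le(2d+1)p .
\end{equation}
With $\eps=C_1\ell^\beta$ define
\[\hat\Sigma_s(\Phi)=\sum_{t\in J_s}w_t\Phi(t)\hat C_t\Phi(t)^\top+2\eps I_d,\qquad
\hat Q(\Phi)=\frac1m\sum_{t\in J_0}\Phi(t)(\hat M_t+\eps I_d)\Phi(t)^\top>0 .\]
The subsample $J_0$ is the pilot. Let $\hat\tau(\Phi)$ be the smallest $\tau\ge0$ with $\hat\Sigma_0(\Phi)+\tau m^{-1/2}\hat Q(\Phi)\ge0$, and put
\[\hat B(\Phi)=\hat\Sigma_0(\Phi)+(1+\hat\tau(\Phi))m^{-1/2}\hat Q(\Phi).\]
Let $\hat\Phi$ be a measurable minimiser of the continuous function $e_{r+1}(\hat B(\Phi))$ over the compact set of frames. With $\kappa=3^{2r+2}d\eps$, set
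\begin{equation}\label{EqZ}
Z_{J,u}=\frac{D_{r+1}\big(\hat\Sigma_1(\hat\Phi),\ldots,\hat\Sigma_{r+1}(\hat\Phi)\big)-\kappa D_r\big(\hat\Sigma_1(\hat\Phi),\ldots,\hat\Sigma_r(\hat\Phi)\big)}{e_{r+1}(\hat B(\hat\Phi))},\qquad Z_J=\sum_{u\in\mathcal U_J}Z_{J,u}.
\end{equation}
The next result is proved in Appendix~\ref{AppZ}.

\begin{proposition}\label{PropZ}
For $\Sigma\in C^\beta(L)$ and every window $J$ the following holds.
\begin{enumerate}
\item $\E Z_J^2\lesssim1$.
\item If $\rank\Sigma\le r$ on $J$, then $\E Z_J\le0$.
\item If $\lambda_{r+1}(\Sigma)\ge v\ge C\ell_n^\beta$ on $J$, with $C$ large enough, then $\E Z_J\gtrsim\min(1,vn^2m^{1/2})^k$.
\end{enumerate}
\end{proposition}

\subsection{Power and optimal detection rates}

We begin with the eigenvalue statistic.

\begin{proposition}\label{PropPower}
For every $m\ge r+1$, $\hbar\ge4m/n$ and $\Sigma\in\cH_1(\hbar,v)$,
\[\PP\Big(T_n<\frac v{64d^2(r+1)^4}\Big)\le\exp\Big(-\frac{n\hbar}{32(r+1)}\Big).\]
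\end{proposition}

\begin{proof}
Let $|I|\ge\hbar$ and $a=\min_I\lambda_{r+1}(\Sigma)\ge v/|I|$. Concavity of $\tr_{>r}$ gives $\lambda_{r+1}(A_i)\ge a/d$ for all sampling intervals in $I$. The blocks inside $I$ contain $N\ge n|I|/(4(r+1))$ disjoint groups $g$ of $r+1$ increments, each group lying within one block. With $W_g=\sum_{i\in g}Y_iY_i^\top$, superadditivity gives $T_n\ge(dn)^{-1}\sum_g\lambda_{r+1}(W_g)$.

Let $\rho_i$ be the distance from $Y_i$ to the span of the other $r$ vectors in its group. Then
\[\lambda_{r+1}(W_g)=\min_{\norm x=1}\Big\lVert\sum_{i\in g}x_iY_i\Big\rVert^2\ge\frac{\min_{i\in g}\rho_i^2}{r+1}.\]
Given the other vectors, there is a unit vector $x$ orthogonal to them with $x^\top A_ix\ge a/d$. Hence $\PP(\rho_i^2\le sa/d)\le\PP(\chi_1^2\le s)\le\sqrt s$. Taking $s=(2r+2)^{-2}$ shows that $\lambda_{r+1}(W_g)\ge a/(4d(r+1)^3)$ with probability at least $1/2$. By Hoeffding's inequality, this occurs for at least $N/4$ groups outside an event of probability $e^{-N/8}$.
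\end{proof}

The proposition involves neither the null hypothesis nor the critical value, and its proof does not use continuity of $\Sigma$. It therefore replaces the block size condition in Theorem 3.5 of \citet{RW23} by $nh\ge r+1$ in their full setting, including idiosyncratic components. For $m\le r$ we have $T_n=0$, so this condition is necessary.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{ThmMain}]
Fix a level $\alpha\in(0,1)$. Below, $C_\alpha$ is a sufficiently large constant.

(c) Reject if $T_n>C_\alpha v_n$. Lemma~\ref{LemT} and Markov's inequality control the level, and Proposition~\ref{PropPower} gives the power.

(a) Let $\hat\lambda$ be the minimum of $\lambda_r(\hat\Sigma_J)$ over blocks of $\lfloor n^{3/4}\rfloor$ increments. By Chebyshev's inequality and a union bound over the $O(n^{1/4})$ blocks, $\hat\lambda-\min_t\lambda_r(\Sigma(t))\to0$ in probability, uniformly over $C^\beta(L)$. Reject if $\hat F_n>C_\alpha v_n$ or $\hat\lambda<3\ul/4$. By Proposition~\ref{PropF} the asymptotic level is at most $\alpha$.

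Let $\Sigma\in\cH_1^{int}(Rv_n)$. If $\min_t\lambda_r(\Sigma(t))<\ul/2$, the second criterion rejects with probability tending to one. Otherwise $F\ge(\ul/2)^rRv_n$. Since $v_n\ge n^{-1-\beta_2}$, we have $\tau\lesssim R^{-1/(1+\beta_2)}$. Thus $\E(\hat F_n/F-1)^2\to0$ as $R\to\infty$, uniformly in $n$ and $\Sigma$, and the first criterion gives the power.

(b) Here constants may depend on $\hbar$. Cut $[0,1]$ into $\lceil2/\hbar\rceil$ equal parts. For each part form $N^{-1/2}\sum_JZ_J$ over the $N\asymp\ell_n^{-1}$ disjoint windows inside it. Reject if one of these sums exceeds $C_\alpha$. The windows are independent, so each sum has bounded variance by Proposition~\ref{PropZ}(a). Under $\cH_0$ its mean is non-positive, and Chebyshev's inequality controls the level.

Under $\cH_1^\beta(\hbar,R\ell_n^\beta)$ we have $\lambda_{r+1}(\Sigma)\ge R\ell_n^\beta$ on one of the parts. The definition of $\ell_n$ gives
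\[\ell_n^\beta n^2m^{1/2}\ge\ell_n^{\beta+1/2}n^{5/2}\ge\ell_n^{1/(2k)}.\]
By Proposition~\ref{PropZ}(c), the corresponding sum has mean $\gtrsim\min(\ell_n^{-1/2},R^k)$ for large $R$. Chebyshev's inequality completes the proof.
\end{proof}

The only lower bound not provided by the examples is the following. It is proved in Appendix~\ref{AppLB}.

\begin{proposition}\label{PropLB}
Let $\beta>2+1/(2k)$. There is $c'>0$ such that for all small $c>0$ and large $n$ there are priors on $\cH_0$ and on $\cH_1^\beta(1,c'c\,\ell_n^\beta)$ whose mixture laws have total variation distance $O(c^k)$.
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{ThmMain}]
It suffices to consider $\hbar=1$. For (a), use Example~\ref{ExAlias}(i), and Example~\ref{ExNoise} with Pinsker's inequality. For (b), use Example~\ref{ExAlias}(iii) and Proposition~\ref{PropLB}. For (c), use Example~\ref{ExAlias}(i)--(iii).
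\end{proof}

\begin{remark}
The theorem concerns model \eqref{EqModel} with known $\beta$ and $L$. It does not cover drift, idiosyncratic components, or gaps $\ul$ that vanish with $n$. For $\beta<1$, \citet{RW23} allow the last two, as well as Besov regularity. Part (a) reaches the $L^1$-alternative that they name as the natural target, whereas (b) is proved only for their interval alternative with fixed $\hbar$. The test in (b) is designed to establish the rate, and its constants are not meant for practical use.
\end{remark}

\appendix
\section{Further results and proofs}

\subsection{Polynomial frames}

Fix a window $J$. For polynomials $g$ of bounded degree on an interval $I$, scaling and equivalence of norms give
\begin{equation}\label{EqPoly}
\sup_I|g|\lesssim\frac1{|I|}\int_I|g|,\qquad\sup_I|g'|\lesssim\frac1{|I|}\sup_I|g| .
\end{equation}
Thus the mean of $g$ over the points of $J_s$ differs from $\bar g_{J'}$ by $O(m^{-1}\sup_{J'}|g|)$. For $m_0$ large enough this has two consequences. First, the weights of the least squares polynomial fit on $J_s$ satisfy \eqref{EqWeights}. Second,
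\begin{equation}\label{EqEquiv}
\sup_{J'}g\asymp\bar g_{J'}\asymp\frac1m\sum_{t\in J_s}g(t)\qquad\text{if $g\ge0$ on $J'$ and $\deg g\le(2d+1)p$}.
\end{equation}
The constants in \eqref{EqWeights} and \eqref{EqEquiv} depend only on $d,r,p$.

Let $P$ be the Taylor polynomial of $\Sigma$ of degree $p$ at the centre of $J$. Then $\norm{\Sigma-P}\le L\ell^\beta$ on $J$ and $\E\hat C_t=P(t)+O(\ell^\beta)$. For every frame, \eqref{EqWeights} gives $\sum_tw_t\Phi(t)P(t)\Phi(t)^\top=P(u)$. We may therefore fix $C_1\ge L$, depending on $K_0$, such that
\[\norm{\E\hat\Sigma_s(\Phi)-2\eps I_d-\Sigma(u)}\le\eps\qquad\text{for all }s,u,\Phi.\]
Define the matrix polynomials
\[G=P+2\eps I_d,\qquad M(t)=\frac1\delta\int_{t-\delta/2}^{t+\delta/2}G .\]
We have $\Sigma+\eps I_d\le G\le\Sigma+3\eps I_d$ on $J$, and so $M\ge\eps I_d$ on $J'$. For all frames $\Phi$ and all cells $t$ it follows that
\begin{equation}\label{EqMeans}
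\tfrac13G(u)\le\E\hat\Sigma_s(\Phi)\le3G(u),\qquad\tfrac13M(t)\le\E\hat M_t+\eps I_d\le M(t).
\end{equation}
The population counterparts of $\hat Q$ and $\hat B$ are
\[Q(\Phi)=\frac1{|J'|}\int_{J'}\Phi M\Phi^\top,\qquad B(\Phi)=G(u)+m^{-1/2}Q(\Phi).\]

\begin{lemma}\label{LemFrame}
Let $K_0$ and $m_0$ be large enough, depending only on $d,r,p$. If $\lambda_{r+1}(\Sigma)\ge v>0$ on $J$, then there are $u\in\mathcal U_J$ and a frame $\Phi^*$ at $u$ such that
\[e_{r+1}(B(\Phi^*))\lesssim\max(1,\nu/v)^k\,e_{r+1}(G(u)),\qquad\nu=n^{-2}m^{-1/2}.\]
\end{lemma}

\begin{proof}
\emph{Choice of $u$.} By Lagrange interpolation there is $K=K(d,p)\ge1$ such that a polynomial $g$ of degree at most $dp$ satisfies $\sup_{J'}|g|\le K|g(u)|$ for all but at most $dp$ points $u\in\mathcal U_J$. Since $|\mathcal U_J|>2d\cdot dp$, some $u$ satisfies
\begin{equation}\label{EqGood}
\sup_{J'}e_j(M)\le Ke_j(M(u)),\qquad\sup_{J'}e_j(G)\le Ke_j(G(u)),\qquad j=1,\ldots,d .
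\end{equation}

\emph{Choice of $\Phi^*$.} In a suitable orthonormal basis, $M(u)=\diag(\mu_1,\ldots,\mu_d)$ with $\mu_1\ge\dots\ge\mu_d>0$. For $t\in J'$, every $j\times j$ minor of $M(t)$ is bounded in modulus by $e_j(M(t))\le2^dK\mu_1\cdots\mu_j$.

Let $M_{[j]}$ be the leading $j\times j$ submatrix of $M$. Let $x_j(t)\in\R^d$ be the last column of the adjugate of $M_{[j]}(t)$, padded with zeros and divided by $\mu_1\cdots\mu_{j-1}$. Then $x_j$ is a polynomial of degree at most $dp$, its entries are bounded by $2^dK$ on $J'$, and $x_j(u)$ is the $j$th unit vector. Moreover,
\[x_j^\top Mx_j=\frac{\det M_{[j]}\,\det M_{[j-1]}}{(\mu_1\cdots\mu_{j-1})^2}\le4^dK^2\mu_j .\]
So the matrix $\Phi^*$ with rows $x_j^\top$ is a frame for $K_0=d2^dK$. A positive semi-definite matrix is at most $d$ times its diagonal part. Hence $\Phi^*M\Phi^{*\top}\lesssim M(u)$ on $J'$, and
\[B^*:=B(\Phi^*)\lesssim G(u)+m^{-1/2}M(u).\]

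\emph{Two quadrature rules.} The derivatives of $G$ are bounded on $J$. The midpoint rule gives $\norm{M(u)-G(u)}\lesssim n^{-2}$, so
\begin{equation}\label{EqMid}
B^*\lesssim G(u)+\nu I_d .
\end{equation}
The two-point Gauss rule, with nodes $u_\pm=u\pm\delta/\sqrt{12}$, gives
\[\norm{M(u)-\tfrac12(G(u_-)+G(u_+))}\lesssim n^{-4}\lesssim\eps .\]
Also $G\ge\eps I_d$, and $G(u)\lesssim M(u)$ by \eqref{EqPoly} applied to $x^\top Gx$ on $[u-\delta/2,u+\delta/2]$. Hence
\begin{equation}\label{EqGauss}
B^*\lesssim G(u_-)+G(u_+).
\end{equation}

\emph{Eigenvalue count.} We have $|u_\pm-u|\le\ell/m$. For large $m_0$, \eqref{EqPoly} and \eqref{EqGood} show that $e_j(G(u_\pm))/e_j(G(u))\in[\frac12,2]$ for all $j$. Lemma~\ref{LemMixed}(b) then gives $\lambda_j(G(u_\pm))\asymp g_j:=\lambda_j(G(u))$. Weyl's inequalities applied to \eqref{EqMid} and \eqref{EqGauss} yield
\[\lambda_j(B^*)\lesssim\min\big(g_j+\nu,\ g_{\lceil j/2\rceil}\big).\]
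Put $z_j=\min(g_j,\max(\nu,v))$, so that $v\le z_j\le\max(\nu,v)$ for $j\le r+1$. Distinguishing whether or not $g_j\ge\max(\nu,v)$, we get $\lambda_j(B^*)/g_j\lesssim z_{\lceil j/2\rceil}/z_j$. Since $k=\lfloor(r+1)/2\rfloor$,
\[\frac{e_{r+1}(B^*)}{e_{r+1}(G(u))}\lesssim\prod_{j=1}^{r+1}\frac{z_{\lceil j/2\rceil}}{z_j}=\frac{z_1\cdots z_k}{z_{r+2-k}\cdots z_{r+1}}\le\max(1,\nu/v)^k.\qedhere\]
\end{proof}

\subsection{Uniform matrix concentration bounds}\label{AppZ}

\begin{lemma}\label{LemConc}
Let $m_0$ be large enough, depending only on $d,r,p$, and fix $u\in\mathcal U_J$. There are random variables $\zeta_0,\ldots,\zeta_{r+1}\ge1$, with $\zeta_s$ depending only on the subsample $J_s$ and $\E\zeta_s^{4(r+1)}\lesssim1$, such that simultaneously for all frames
\[\pm\big(\hat\Sigma_s(\Phi)-\E\hat\Sigma_s(\Phi)\big)\le\zeta_sm^{-1/2}Q(\Phi),\qquad\zeta_0^{-1}Q(\Phi)\le\hat Q(\Phi)\le\zeta_0Q(\Phi).\]
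\end{lemma}

\begin{proof}
Equip the space of $\R^d$-valued polynomials of degree at most $dp$ with the positive definite quadratic form $q(x)=|J'|^{-1}\int_{J'}x^\top Mx$. Let $x_1,\ldots,x_D$, $D=d(dp+1)$, be an orthonormal basis. Since $y^\top Q(\Phi)y=q(\Phi^\top y)$, it suffices to compare quadratic forms on this space.

The vectors $\xi_{t,j}=(x_a(t)^\top Y_{t,j})_{a\le D}$ are independent and centred Gaussian. Their covariance matrices are $\lesssim I_D$, because by \eqref{EqMeans} and \eqref{EqEquiv}
\[\E(x(t)^\top Y_{t,j})^2\le(p+1)x(t)^\top M(t)x(t)\lesssim q(x).\]
The first inequality of the lemma concerns the matrix $\sum_{t\in J_s}\sum_jw_ta_j(\xi_{t,j}\xi_{t,j}^\top-\E\xi_{t,j}\xi_{t,j}^\top)$. By the Marcinkiewicz--Zygmund inequality, its norm is $O(m^{-1/2})$ in every $L^\rho$, $\rho<\infty$.

The second inequality concerns
\[H=\frac1{m'}\sum_{t\in J_0}\sum_j\xi_{t,j}\xi_{t,j}^\top+H_0,\qquad m'=m(p+1),\]
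where $H_0\ge0$ is the deterministic contribution of $\eps I_d$. By \eqref{EqMeans} and \eqref{EqEquiv}, $\E H\asymp I_D$. In particular $\norm H$ has bounded moments of every order, and it remains to bound $\norm{H^{-1}}$.

For a unit vector $z$ we have $z^\top Hz=\gamma+\sum_{i\le m'}\sigma_i\chi_i/m'$ with independent $\chi_1^2$-variables $\chi_i$. Here $\gamma\ge0$, $0\le\sigma_i\le C$ and $\gamma+\sum_i\sigma_i/m'\ge c$, where $c,C>0$ do not depend on $m_0$. Concavity of the logarithm gives, for $\theta\ge0$,
\[\E e^{-\theta z^\top Hz}=e^{-\theta\gamma}\prod_i\Big(1+\frac{2\theta\sigma_i}{m'}\Big)^{-1/2}\le\Big(1+\frac{2\theta C}{m'}\Big)^{-cm'/(2C)}\le\Big(1+\frac{2\theta C}{m_0}\Big)^{-cm_0/(2C)}.\]
Hence the negative moments of $z^\top Hz$ of any prescribed order are bounded, uniformly in $z$, once $m_0$ is large enough. Now $(\det H)^{-1/2}$ is the mean of $(z^\top Hz)^{-D/2}$ over the unit sphere. By Jensen's inequality, $1/\det H$ therefore has bounded moments of any prescribed order. The bound $\norm{H^{-1}}\le\norm H^{D-1}/\det H$ and the Cauchy--Schwarz inequality finish the proof.
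\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropZ}]
Fix $u$ and omit the argument $\Phi$ where possible. Lemma~\ref{LemConc} and \eqref{EqMeans} give $\hat\Sigma_0\ge-\zeta_0^2m^{-1/2}\hat Q$. Hence $\hat\tau\le\zeta_0^2$ and $\hat B\le3\zeta_0^3B$. Conversely, $\hat B\ge\hat\Sigma_0$ and $\hat B\ge\zeta_0^{-1}m^{-1/2}Q$, while $B\le3\hat\Sigma_0+(3\zeta_0+1)m^{-1/2}Q$. Thus, for all frames,
\begin{equation}\label{EqB}
(7\zeta_0^2)^{-1}B(\Phi)\le\hat B(\Phi)\le3\zeta_0^3B(\Phi).
\end{equation}

(a) We have $\pm\hat\Sigma_s\le3\zeta_sB$. Since $B\ge\eps I_d$, also $\kappa e_r(B)\lesssim e_{r+1}(B)$. Lemma~\ref{LemMixed}(a) and \eqref{EqB} yield $|Z_{J,u}|\lesssim\zeta_0^{2(r+1)}\zeta_1\cdots\zeta_{r+1}$. The $\zeta_s$ are independent, so $\E Z_{J,u}^2\lesssim1$.

(b) Given the pilot, $\hat\Phi$ is fixed and the matrices $\hat\Sigma_s(\hat\Phi)$, $s\ge1$, are independent. Let $E$ be the conditional mean of the numerator in \eqref{EqZ}. By multilinearity, monotonicity and \eqref{EqMeans},
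\begin{equation}\label{EqCond}
3^{-r-1}e_{r+1}(G(u))-3^r\kappa e_r(G(u))\le E\le3^{r+1}e_{r+1}(G(u))-3^{-r}\kappa e_r(G(u)).
\end{equation}
If $\rank\Sigma(u)\le r$, then $\lambda_{r+1}(G(u))\le3\eps$ and so $e_{r+1}(G(u))\le3d\eps\,e_r(G(u))$. The choice of $\kappa$ gives $E\le0$.

(c) Now $e_r(G(u))\le(r+1)e_{r+1}(G(u))/v$. For $v\ge C\ell_n^\beta$ with $C$ large, \eqref{EqCond} gives $E\gtrsim e_{r+1}(G(u))$. In particular $\E Z_{J,u}\ge0$ for every $u$. For the point $u$ of Lemma~\ref{LemFrame}, minimality of $\hat\Phi$ and \eqref{EqB} give
\[e_{r+1}(\hat B(\hat\Phi))\le e_{r+1}(\hat B(\Phi^*))\lesssim\zeta_0^{3(r+1)}\max(1,\nu/v)^ke_{r+1}(G(u)).\]
Since $\E\zeta_0^{-3(r+1)}\ge(\E\zeta_0)^{-3(r+1)}\gtrsim1$, we conclude that $\E Z_{J,u}\gtrsim\min(1,v/\nu)^k$.
\end{proof}

\subsection{The lower bound without a spectral gap}\label{AppLB}

\begin{proof}[Proof of Proposition~\ref{PropLB}]
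We use Example~\ref{ExNoise} with $j=k$. Cut the sample into $N=\lceil n/m\rceil$ blocks of $m=\lceil n\ell_n\rceil$ observations and length $\ell=m/n\asymp\ell_n$. The last block is completed by observations beyond time $1$, which can only increase the total variation distance.

\emph{Step 1: the priors.} For $\theta\in\{0,1\}$ put
\[\mu_j^\theta=1-\cos\big((2j+\theta)\pi/k\big),\qquad j=0,\ldots,k-1 .\]
The vector $\mu^0$ has a zero entry, while all entries of $\mu^1$ are at least $1-\cos(\pi/k)>0$. Averaging over $k$ equispaced points of the circle is exact for trigonometric polynomials of degree less than $k$. So $\mu^0$ and $\mu^1$ have the same power sums of order less than $k$. Consequently every symmetric polynomial of degree less than $k$ takes the same value at both.

Let $\mathcal G$ be the finite group of signed permutation matrices in $SO(k)$. For each $g\in\mathcal G$ fix a smooth path $\gamma_g:[0,1]\to SO(k)$ from $I_k$ to $g$ that is constant near both ends. Draw $g_0,\ldots,g_N$ independently and uniformly from $\mathcal G$. On the $b$th block set
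\[U(t)=\gamma_{g_bg_{b-1}^{-1}}(t/\ell-b+1)\,g_{b-1},\qquad S^\theta(t)=c\,\ell^\beta U(t)\diag(\mu^\theta)U(t)^\top .\]
The function $S^\theta$ is smooth, with $j$th derivative $O(c\ell^{\beta-j})$ for $j\le p+1$. For small $c$ we thus obtain a prior on $\cH_0$ if $\theta=0$, and on $\cH_1^\beta(1,c'c\,\ell_n^\beta)$ if $\theta=1$. Let $\PP^\theta$ be the mixture laws in model \eqref{EqNoise}. With $\eta=c\,\ell^{1/(2k)}$, the definition of $\ell_n$ gives
\begin{equation}\label{EqEta}
\sum_{i\in\text{block }b}\tr(B_i^2)\lesssim c^2n^5\ell^{2\beta+1}\lesssim\eta^2,\qquad N\eta^{2k}\lesssim c^{2k}.
\end{equation}

\emph{Step 2: local moment matching.} Under $\Q$ let the $y_i$ be independent standard normal. For complex $z$ define
\[1+f_b^\theta(z)=\prod_{i\in\text{block }b}\det(I_k+zB_i)^{-1/2}\exp\Big(\tfrac12y_i^\top zB_i(I_k+zB_i)^{-1}y_i\Big).\]
Then $1+f_b^\theta$, with $f_b^\theta:=f_b^\theta(1)$, is the $\Q$-density of block $b$ given $(g_{b-1},g_b)$. With $\lambda$ running through the eigenvalues of the $B_i$ in the block,
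\[\E_\Q|1+f_b^\theta(z)|^{4k}=\prod_\lambda|1+z\lambda|^{-2k}\Big(1-4k\operatorname{Re}\frac{z\lambda}{1+z\lambda}\Big)^{-1/2}.\]
The first-order terms of the logarithm cancel. By \eqref{EqEta}, the expression is bounded for $|z|\le R:=c_1/\eta$, with $c_1>0$ a small constant. For large $n$ we have $R\ge2$.

If a function $\psi(z,y)$ is holomorphic near $|z|\le R$ and vanishes to order $j$ at $z=0$, then Cauchy's formula for $\psi/z^j$ and Minkowski's inequality give
\begin{equation}\label{EqCauchy}
\norm{\psi(1)}_{L^\rho(\Q)}\le2R^{-j}\sup_{|z|=R}\norm{\psi(z)}_{L^\rho(\Q)},\qquad\rho\ge1 .
\end{equation}
In particular $\norm{f_b^\theta}_{L^{4k}(\Q)}\lesssim\eta$.

Let $\E_g$ denote the average over $g_0,\ldots,g_N$, and for $1\le j\le b$ put
\[w_{b,j}^\theta(z)=\E_g\big[f_{b-j+1}^\theta(z)\cdots f_b^\theta(z)\big],\qquad w_{b,j}^\theta=w_{b,j}^\theta(1).\]
This function vanishes to order $j$ at $z=0$. The blocks are independent under $\Q$, so its $L^2(\Q)$-norm is at most $C^j$ for $|z|\le R$.

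Its $i$th Taylor coefficient is a homogeneous polynomial of degree $i$ in $\mu^\theta$, whose coefficients do not depend on $\theta$. This polynomial is symmetric. Indeed, replacing all $g_b$ by $g_bg$ preserves their law and turns $U$ into $Ug$, and conjugation by $g\in\mathcal G$ produces every permutation of the diagonal. So the coefficients of order less than $k$ agree for $\theta=0$ and $\theta=1$. By \eqref{EqCauchy},
\begin{equation}\label{EqW}
\norm{w_{b,j}^1-w_{b,j}^0}_{L^2(\Q)}\le(C\eta)^{\max(j,k)}.
\end{equation}

\emph{Step 3: conditional densities.} Since neighbouring blocks are dependent, we use a one-dimensional cluster expansion. Let $p_b^\theta=\E_g\prod_{a\le b}(1+f_a^\theta)$ be the density of the first $b$ blocks, with $p_0^\theta=p_{-1}^\theta=1$. Expand the product and sort the terms by the length $j$ of the run of factors $f$ that ends at $b$. Factors separated by one block depend on disjoint sets of the $g_a$. Therefore
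\[p_b^\theta=p_{b-1}^\theta+\sum_{j=1}^bw_{b,j}^\theta\,p_{b-j-1}^\theta .\]
The conditional densities $\pi_b^\theta=p_b^\theta/p_{b-1}^\theta$ thus satisfy
\begin{equation}\label{EqRec}
\pi_b^\theta=1+\sum_{j=1}^b\frac{w_{b,j}^\theta}{\pi_{b-1}^\theta\cdots\pi_{b-j}^\theta}.
\end{equation}

Let $\Omega_b$ be the event that $|f_b^\theta|\le1/20$ for both $\theta$ and all values of $(g_{b-1},g_b)$. It depends only on the data in block $b$. A union bound gives $\Q(\Omega_b^c)\lesssim\eta^{4k}$. The density $\pi_b^\theta$ is a convex combination of the functions $1+f_b^\theta$, with weights depending on the earlier blocks. Hence $|\pi_b^\theta-1|\le1/20$ on $\Omega_b$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{EqBad}
\PP^\theta(\Omega_b^c\mid\text{blocks }1,\ldots,b-1)\lesssim\eta^{2k}.
\end{equation}

Write $\Omega_{\le b}=\Omega_1\cap\dots\cap\Omega_b$ and $\Delta_b=|\pi_b^1-\pi_b^0|\mathbf 1_{\Omega_{\le b}}$, with $\Delta_0=0$. On $\Omega_{\le b}$ we have $|w_{b,j}^\theta|\le20^{-j}$, so \eqref{EqRec} gives
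\[\Delta_b\le\sum_{j=1}^b2^j|w_{b,j}^1-w_{b,j}^0|\mathbf 1_{\Omega_{\le b}}+\sum_{j=1}^b20^{-j}2^{j+1}\sum_{i=1}^j\Delta_{b-i}.\]
The coefficients in the last double sum add up to less than $1/2$. The $\PP^0$-marginal of the blocks $b-j+1,\ldots,b$ has $\Q$-density at most $2^j$ on $\Omega_{b-j+1}\cap\dots\cap\Omega_b$. Taking $L^2(\PP^0)$-norms and using \eqref{EqW}, we find for large $n$
\[\max_b\norm{\Delta_b}_{L^2(\PP^0)}\le2\sum_{j\ge1}2^{3j/2}(C\eta)^{\max(j,k)}\lesssim\eta^k .\]

\emph{Step 4: total variation.} Put $V_b=(\pi_b^1/\pi_b^0-1)\mathbf 1_{\Omega_{\le b}}$. Then $|V_b|\le1/2$ and $\E^0V_b^2\lesssim\eta^{2k}$. By \eqref{EqBad}, the conditional $\PP^0$-mean of $V_b$ given the earlier blocks is $O(\eta^{2k})$. On $\Omega_{\le N}$,
\[\log(p_N^1/p_N^0)=\sum_b\log(1+V_b)\ge\sum_bV_b-\sum_bV_b^2 .\]
Using $(1-x)_+\le(-\log x)_+$ and the orthogonality of martingale differences, we obtain
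\[\norm{\PP^1-\PP^0}_{TV}=\E^0\Big(1-\frac{p_N^1}{p_N^0}\Big)_+\le\PP^0(\Omega_{\le N}^c)+\E^0\Big|\sum_bV_b\Big|+\sum_b\E^0V_b^2\lesssim\sqrt N\eta^k+N\eta^{2k}.\]
By \eqref{EqEta} this is $O(c^k)$.
\end{proof}

\end{document}
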